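\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cD{{\mathcal D}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Tr}{Tr}

\title{Formal Brauer Groups and the Tate Conjecture for Symplectic Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

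\begin{document}

\begin{abstract}
Let $X$ be a smooth projective surface in characteristic $p$, and $g$ an automorphism of finite order prime to $p$. We prove that if $g$ acts trivially on the formal Brauer group of $X$, then $(g-1)H^2(X,\bQ_\ell(1))$ is spanned by divisors. Consequently, the Tate conjecture ascends along every Galois cover of degree prime to $p$ which preserves the dimension of the formal Brauer group. No lifting to characteristic zero is needed, and the Kodaira dimension is arbitrary. The proof rests on the integrality of a Lefschetz number on a Quot scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective surface over an algebraically closed field $k$ of characteristic $p>0$. Artin and Mazur \cite{AM} attached to $X$ its \emph{formal Brauer group} $\Phi_X$. It is the smooth formal group with Cartier module
\[
H^2(X,W\cO_X)/(V\text{-power torsion}),
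\]
and we take this as the definition when the Picard scheme is not reduced. Its dimension is $\chi(\cO_X)-1+q(X)$, where $q(X)=\dim\Pic_X$. Its divisible part records the slopes $<1$ of $H^2_{\rm crys}(X)$. Li and Qin \cite{LQ} identified the $F$-isocrystal of the enlarged formal Brauer group over finitely generated fields, which settles the rational form of a question in \cite{AM}.

Such results compare $\Phi_X$ with cohomology. Its relation with algebraic cycles is much less understood. Let
\[
T(X)=\NS(X)^\perp\subset H^2(X,\bQ_\ell(1)),\qquad \ell\ne p,
\]
be the transcendental cohomology. Over $\mathbb C$, a correspondence which kills $H^2(X,\cO_X)$ kills $T(X)$, by the Lefschetz $(1,1)$-theorem. This suggests the question: \emph{Does a correspondence which kills the divisible part of $\Phi_X$ kill $T(X)$?} A positive answer for polynomials in Frobenius would give the Tate conjecture for surfaces over finite fields.

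Known results rely on abelian varieties, on the special geometry of K3 surfaces \cite{NO,MP}, or on liftings to characteristic zero (see \cite{Br} for a recent example in dimension three). Symplectic automorphisms of K3 surfaces in characteristic $p$ are studied in \cite{DK}. We treat symplectic automorphisms of arbitrary surfaces.

\begin{theorem}[Theorem \ref{main}]\label{intro}
Let $g$ be an automorphism of $X$ of finite order prime to $p$. If $g$ acts trivially on $\Phi_X$, for instance if it acts trivially on $H^0(X,\Omega^2_X)$, then it acts trivially on $T(X)$. Equivalently, $(g-1)H^2(X,\bQ_\ell(1))$ is spanned by classes of divisors.
\end{theorem}

When the pair $(X,g)$ lifts to characteristic zero, this follows from the Lefschetz theorem. The point is that no lifting is assumed, and that $X$ may be of general type with arbitrarily large geometric genus.

\begin{corollary}\label{corcover}
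Let $f:X\to Y$ be a dominant morphism of surfaces such that $k(X)/k(Y)$ is Galois of degree prime to $p$. If $\chi(\cO_X)+q(X)=\chi(\cO_Y)+q(Y)$, then $f^*:T(Y)\to T(X)$ is an isomorphism. If $f$ is defined over a finitely generated field, the Tate conjecture holds for $X$ if and only if it holds for $Y$.
\end{corollary}

\begin{corollary}\label{corgroup}
Let a finite $\ell$-group $G$, with $\ell\ne p$, act on $X$. Let $e\in\bZ[1/\ell][G]$ be the central idempotent of a nontrivial irreducible rational representation. If $e$ kills $\Phi_X$, then $eH^2(X,\bQ_\ell(1))$ is spanned by classes of divisors.
\end{corollary}

These results fall short of the question above in two ways. They concern only correspondences built from automorphisms of order prime to $p$, and the hypothesis involves all of $\Phi_X$ rather than its divisible part.

The proof reduces to $g$ of prime order $\ell$. We construct a projective scheme $M$ of $g$-equivariant sheaves of rank $\ell$, with an automorphism $\sigma$ whose fixed points are pairs consisting of a divisor and a finite subscheme of $X$. A Lefschetz number of $\sigma$ is an algebraic integer. The localization formula writes it as a sum over divisor classes, with large powers of $1-\zeta_\ell$ in the denominators. If $g$ acts nontrivially on $T(X)$, the transcendental part of the diagonal allows us to build an insertion for which only one class contributes. Its denominator cannot cancel, and this is a contradiction.

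Several ingredients are borrowed. Producing lattice vectors from moduli of bundles goes back to Donaldson \cite{Do}. The use of integrality in fixed point formulas is classical \cite{AS}. The description of the fixed locus follows Narasimhan--Ramanan \cite{NR}. We use the obstruction theory of Quot schemes on surfaces \cite{OP} and the recursion of Ellingsrud--G\"ottsche--Lehn \cite{EGL}. To the best of our recollection, the idea of constraining the diagonal by localization on Quot schemes underlies the recent proof of Bloch's conjecture for complex surfaces with $p_g=0$ \cite{OAI}. We have not been able to consult that text, and use no result from it.

\subsection*{Notations}
Surfaces are smooth, projective and connected over $k$. From now on cohomology has coefficients in $\overline\bQ_\ell$, and Tate twists are omitted unless a Galois action is considered. Fix a primitive $\ell$-th root of unity $\zeta\in\overline\bQ_\ell$ and one in $k$, and use them to define Brauer characters. Let $v$ be the valuation of $\overline\bQ_\ell$ with $v(\ell)=1$.

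The trace of an automorphism on $T(X)$ is an integer independent of $\ell$, because the same holds on $H^2(X)$ and $\NS(X)$. Hence the choice of $\ell$ in Theorem \ref{intro} does not matter. If $g$ has order $\ell$, we put $\Nm=\sum_{j=0}^{\ell-1}g^{j*}$, and a superscript ``$-$'' denotes the kernel of $\Nm$.

\section{Preliminaries}

\subsection{The formal Brauer group and finite quotients}

\begin{lemma}\label{quotient}
Let a finite group $G$ of order prime to $p$ act on $X$, and let $Y$ be the minimal resolution of $X/G$. Then
\[
H^2(Y,W\cO_Y)=H^2(X,W\cO_X)^G,\qquad T(Y)=T(X)^G,
\]
compatibly with automorphisms normalizing $G$.
\end{lemma}

\begin{proof}
The singularities of $X/G$ are tame quotient singularities, so they are rational. By d\'evissage, $H^2(Y,W_n\cO)=H^2(X/G,W_n\cO)=H^2(X,W_n\cO)^G$. Also $H^2(Y)$ is the orthogonal sum of $H^2(X)^G$ and the span of the exceptional curves.
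\end{proof}

\begin{lemma}\label{antiinvariant}
Suppose that $g$ has prime order $\ell\ne p$ and acts trivially on $\Phi_X$. Let $q^-$ be the dimension of $\ker(\Nm:\Pic_X\to\Pic_X)$.
\begin{enumerate}
\item We have $\dim H^1(X,\cO)^--\dim H^2(X,\cO)^-=q^-$.
\item Cup products of two classes in $H^1(X)$ are orthogonal to $T(X)^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall some facts from \cite[Chap.~II]{Il}. The quotient $H^1(W\cO)/V$ is the Lie algebra of the Picard variety. The $V$-power torsion of $H^2(W\cO)$ has finite length. Finally, $H^2(W\cO)_\bQ$ is the part of $H^2_{\rm crys}$ of slopes $<1$. The sequence $0\to W\cO\xrightarrow{V}W\cO\to\cO\to0$ therefore gives
\begin{equation}\label{dimension}
\dim\Phi_X^-=\dim H^2(\cO)^--\dim H^1(\cO)^-+q^-.
\end{equation}
This proves (1).

For (2), spread out $(X,g)$ over a normal integral $\mathbb F_p$-scheme of finite type. The right side of \eqref{dimension} is constant in the family. So on every closed fibre the slopes of $(H^2_{\rm crys})^-$ are at least $1$. By \cite{KM}, the characteristic polynomial of Frobenius on $(H^2)^-$ has integer coefficients and is the same in crystalline and $\ell$-adic cohomology. The eigenvalues on $H^2(1)^-$ are thus algebraic integers all of whose conjugates have absolute value $1$. Hence they are roots of unity of bounded order.

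Let $J$ be the image of $H^2(\mathrm{Alb}_X)(1)=(\wedge^2H^1(X))(1)$ under cup product followed by projection to $H^2(X)(1)^-$. By the theorem of Tate, Zarhin and Mori (see \cite{Za}), $H^2(\mathrm{Alb}_X)(1)$ is a semisimple Galois module, and its classes with finite orbit are spanned by divisors. The identity component of the algebraic monodromy group of $J$ is therefore reductive. By the Chebotarev theorem it is unipotent, so it is trivial. By semisimplicity, $J$ is the image of classes with finite orbit, and so it is spanned by divisors. Invariant classes are orthogonal to $T(X)^-$ as well, and (2) follows.
\end{proof}

\subsection{Virtual classes and Lefschetz numbers}
A perfect obstruction theory on a projective scheme $M$ defines a virtual tangent complex $T^\vir_M$, a virtual class $[M]^\vir$ and a virtual structure sheaf $\cO^\vir_M$ \cite{BF,FG}. By Siebert's formula \cite{Si}, $[M]^\vir$ depends only on the scheme $M$ and the class of $T_M^\vir$ in $K^0(M)$. Some of the references in this subsection are written over $\mathbb C$. The arguments we quote use only normal cones and the singular Riemann--Roch theorem, and hold over any field.

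Suppose that an automorphism $\sigma$ with $\sigma^\ell=1$, $\ell\neq p$, acts on $M$ and on its obstruction theory. On the fixed scheme $F$, the invariant part of the obstruction theory is a perfect obstruction theory \cite[Prop.~1]{GP}; the proof needs only that the group is diagonalizable. The remaining part of $T^\vir_M|_F$ is the virtual normal bundle $N^\vir$. For an equivariant class $E$ whose restriction to $F$ has $\zeta^j$-eigenpart $E_j$, put $\ch_\sigma(E)=\sum_j\zeta^j\ch(E_j)$.

\begin{proposition}\label{lefschetz}
For every equivariant class $E\in K^0_\sigma(M)$,
\[
\Tr\bigl(\sigma\mid\chi(M,E\otimes\cO^\vir_M)\bigr)
=\int_{[F]^\vir}\frac{\ch_\sigma(E)\,\td(T^\vir_F)}{\ch_\sigma\lambda_{-1}(N^{\vir\,\vee})}.
\]
In particular, the right side lies in $\bZ[\zeta]$.
\end{proposition}

\begin{proof}
We recall the argument given for tori in \cite{CKL,Qu}. Let $\iota:F\to M$ be the inclusion, and extend scalars from the representation ring of $\bZ/\ell$ to $\bQ(\zeta)$. By Thomason's concentration theorem for diagonalizable groups \cite{Th}, $\cO_M^\vir=\iota_*\alpha$ for some $\alpha$.

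Write $N^\vir=[N_0\to N_1]$ with vector bundles having no invariants. The conormal sheaf of $F$ is the moving part of $\Omega_M|_F$, so the normal cone of $F$ embeds in $N_0$. This defines a virtual pullback $\iota^!$ with $\iota^!\iota_*\alpha=\lambda_{-1}(N_0^\vee)\alpha$. It is compatible with the obstruction theory of $M$ and with that of $F$ enlarged by the obstruction bundle $N_1$. Functoriality of virtual pullbacks \cite{Qu} gives $\iota^!\cO^\vir_M=\lambda_{-1}(N_1^\vee)\cO_F^\vir$. Hence $\alpha=\cO^\vir_F/\lambda_{-1}(N^{\vir\,\vee})$. Now apply the virtual Riemann--Roch theorem \cite{FG} on $F$.
\end{proof}

\subsection{An auxiliary polynomial}
Let $G=\langle g\rangle$ have prime order $\ell$. Give $\bZ[G]^3$ its standard Euclidean norm, and let $A\subset\bZ[G]^3$ be the kernel of $\Nm$. It has rank $3(\ell-1)$.

\begin{lemma}\label{polynomial}
There are arbitrarily large integers $R$ for which one can find $y_0\in A$ with $|y_0|^2=R$, and a polynomial $P$ in the standard coordinates with coefficients in $\bZ[\zeta]$, such that:
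\begin{enumerate}
\item if $y\in A$ and $|y|^2<R$, then $P$ vanishes on the $\bQ(\zeta)$-span of the orbit $Gy$;
\item if $y\in A$, $|y|^2=R$ and $y\ne y_0$, then $P(y)=0$;
\item $\deg P=O(R^{3/4})$, $P(y_0)\ne0$, and $v(P(y_0))=O(R^{3/4}\log R)$.
\end{enumerate}
The implied constants depend only on $\ell$.
\end{lemma}

\begin{proof}
For $0<j<\ell$, let $y_j\in\bZ[\zeta]^3$ be the image of $y$ under $g\mapsto\zeta^j$. The entries of the $y_j$ are coordinates on $A\otimes\bQ(\zeta)$. Consider polynomials $P_0$ in these coordinates, with integer coefficients, which are homogeneous of degree $e$ in each triple $y_j$. They have $\binom{e+2}{2}^{\ell-1}$ coefficients.

Vanishing at all $y\in A$ with $|y|\le\rho$ amounts to $O(\rho^{3(\ell-1)})$ linear equations, whose coefficients are integers of size $\exp(O(e\log\rho))$. We may choose $e=O(\rho^{3/2})$ so that there are at least twice as many unknowns as equations. Siegel's lemma gives a solution $P_0\ne0$ with coefficients of size $\exp(O(e\log\rho))$.

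The lattice $A$ is Zariski dense in $A\otimes\bQ(\zeta)$. Choose $y_0\in A$ of least norm with $P_0(y_0)\neq0$, and set $R=|y_0|^2>\rho^2$. A vector in the span of $Gy$ has coordinates $(c_jy_j)_j$, and $P_0$ takes the value $P_0(y)\prod c_j^e$ there. So $P_0$ satisfies (1). Let $x_1,\dots,x_{3\ell}$ be the standard coordinates, and put
\[
P=P_0\cdot\prod_{i=1}^{3\ell}\ \prod_{\substack{m\in\bZ,\ |m|\le\sqrt R\\ m\ne x_i(y_0)}}(x_i-m).
\]
Then (1), (2) and the degree bound hold. The value $P(y_0)$ is a nonzero algebraic integer whose conjugates have size $\exp(O(R^{3/4}\log R))$. Taking its norm bounds its valuation.
\end{proof}

\section{The equivariant Quot scheme}

In this section $g$ is an automorphism of prime order $\ell\ne p$ of a surface $X_0$, acting trivially on $\Phi_{X_0}$. Let $X\to X_0$ be the blow-up of three free orbits of $G=\langle g\rangle$. This changes neither the formal Brauer group nor the transcendental cohomology. The exceptional curves span a copy of $\bZ[G]^3$ in $\NS(X)$, so we may regard $A$ as a sublattice, with $y^2=-|y|^2$. Let $H$ be the pullback of a very ample $G$-invariant class on $X_0$, let $K$ be the canonical class of $X$, and fix a point $x\in X$.

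Take $R$, $y_0$ and $P$ from Lemma \ref{polynomial}, with $R$ large. Implied constants are independent of $R$. Let $N$ be the least integer such that
\[
NH^2>\max(0,K\cdot H)\qquad\text{and}\qquad \chi_0:=\chi(\cO(NH))-R/2\ \ge 1 .
\]
Since $y_0$ is orthogonal to the invariant classes $H$ and $K$, we have $\chi_0=\chi(\cO(NH+y_0))$. The integer $N$ tends to infinity with $R$, and
\begin{equation}\label{size}
N=O(\sqrt R),\qquad \chi_0=O(\sqrt R).
\end{equation}

\subsection{The obstruction theory and the fixed locus}
Put $L=\cO(\ell NH)$ and $\mathcal V=\bigoplus_{j\in\bZ/\ell}\cO_X\,e_j$. Let $Q$ be the projective scheme of subsheaves $S\subset\mathcal V$ of rank $\ell$ with
\[
\det S\cong L^{-1},\qquad c_2(S)=\tfrac12\bigl(L^2-\ell(N^2H^2-R)\bigr).
\]
It is a fibre of the determinant map from a Quot scheme to $\Pic_X$.

Let $\sigma$ multiply $e_j$ by $\zeta^j$. Let $\gamma$ be pullback by $g$ followed by the shift $e_j\mapsto e_{j+1}$. Their commutator on $\mathcal V$ is a scalar, so they define an action of $(\bZ/\ell)^2$ on $Q$.

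\begin{lemma}\label{obstruction}
The scheme $Q$ has an equivariant perfect obstruction theory with
\[
[T^\vir_Q]=[\RHom(\cS,\mathcal V/\cS)]-[H^1(\cO_X)]+[H^2(\cO_X)],
\]
where $\cS$ is the universal subsheaf and $\RHom$ is taken along $X$.
\end{lemma}

\begin{proof}
Take the derived fibre of the determinant map from the derived Quot scheme to the derived Picard scheme. The derivative of the determinant is the trace (\cite[\S3]{STV}; this is independent of the characteristic). The derived fibre is equivariant, has truncation $Q$, and has a tangent complex of the stated class. We must show that this complex has no cohomology in degree $2$.

Write $C=\mathcal V/S$. As $C$ is torsion, $\Ext^2(S,C)=\Hom(C,S(K))^\vee=0$. It remains to prove that
\[
\Ext^1(S,C)\longrightarrow\Ext^2(S,S)\xrightarrow{\ \mathrm{tr}\ }H^2(\cO_X)
\]
is surjective. By Serre duality, a linear form vanishing on the image is an element $\omega\in H^0(K)$ such that $\omega\cdot\mathrm{id}_S$ extends to a map $\mathcal V\to S(K)$. If $\omega\ne0$, this map is injective, so $\ell K-L$ is effective. That is impossible, because $H$ is nef and $(K-NH)\cdot H<0$.
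\end{proof}

Let $M=Q^\gamma$, with the invariant part of this obstruction theory, and let $F=M^\sigma$. A family of sheaves in $F$ has the form
\[
S=\bigoplus_jS_je_j,\qquad S_j=g^{j*}S_0,\qquad S_0=I_\xi(-D).
\]
Here $D$ is an effective divisor with $\Nm\cO(D)\cong L$, and $\xi$ is a finite subscheme of some length $n$. This decomposition of $S_0$ holds in families by \cite{Fo}.

Numerically, $D\equiv NH+u$ with $\Nm u=0$. Write $u=u_0+y$, where $u_0$ comes from $X_0$ and $y\in A$. We have $u_0\cdot H=0$, so $u_0^2\le 0$ by the Hodge index theorem, with equality only if $u_0\equiv0$. From $c_2(S)=\frac12(L^2-\ell D^2)+\ell n$ we get
\begin{equation}\label{length}
2n=R-|y|^2+u_0^2 .
\end{equation}
Thus $F$ is the disjoint union of the schemes $F_u=Z_u\times X^{[n]}$, where $Z_u$ parametrizes the divisors $D$ of class $NH+u$ with $\Nm\cO(D)\cong L$, and $n\ge0$ is given by \eqref{length}. Let $\cD$ and $\cI$ be the universal divisor and the universal ideal.

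On $F$, the automorphism $\gamma$ freely permutes the summands $\RHom(\cS_i,\cO/\cS_j)$. Therefore the $\zeta^j$-eigenpart of $N^\vir$ is
\begin{equation}\label{normal}
N^\vir_j=\RHom(\cS_0,\cO/\cS_j),\qquad 0<j<\ell .
\end{equation}
Let $B$ be the vector bundle of rank $n$ on $F_u$ with fibre $\Ext^2(\cO_\xi,\cO(D))$. In $K$-theory,
\[
\RHom(\cS_0,\cO)=R\Gamma(\cO(\cD))-B,\qquad \RHom(\cS_0,\cS_0)=R\Gamma(\cO_X)-T_{X^{[n]}}.
\]
Subtracting the invariant part of $H^1(\cO)-H^2(\cO)$ and using Lemma \ref{antiinvariant}(1), we obtain
\begin{equation}\label{tangent}
[T^\vir_{F_u}]=R\Gamma(\cO(\cD))+(q^--1)\cO+T_{X^{[n]}}-B .
\end{equation}

\begin{lemma}\label{virtualclass}
There is a class $[Z_u]^\vir$ of dimension $\chi(\cO(NH+u))-1+q^-$ such that
\[
[F_u]^\vir=c_n(B)\cap\bigl([Z_u]^\vir\times[X^{[n]}]\bigr).
\]
Put $h=c_1(\cO(\cD))|_{\{x\}\times Z_u}$ and $\kappa=\chi_0-1+q^-$. For $R$ large, the integer
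\[
m_R=\int_{[Z_{y_0}]^\vir}h^\kappa
\]
is positive and is $O(N^{q^-})$.
\end{lemma}

\begin{proof}
Let $\mathcal P_u\subset\Pic_X$ be the scheme of line bundles of class $NH+u$ and norm $L$. If nonempty, it is a torsor under the group scheme $\ker(\Nm)\cap\Pic^\tau_X$. So it is a projective local complete intersection of dimension $q^-$, and the class of its tangent complex is trivial of rank $q^-$. Let $\cL$ be the Poincar\'e bundle, trivialized at $x$.

We have $H^2(\cO(D))=0$, because $(K-D)\cdot H<0$. Hence $R\Gamma(\cL)$ is represented by a complex of vector bundles $[E_0\to E_1]$. The scheme $Z_u$ is the zero scheme of a section of $E_1(1)$ on the bundle of lines in $E_0$, and $\cO(\cD)=\cL(1)$. This gives $Z_u$ a perfect obstruction theory of class $R\Gamma(\cO(\cD))+(q^--1)\cO$. Take its product with $X^{[n]}$ and add $B$ to the obstructions. The result has the class \eqref{tangent}, so Siebert's formula proves the first assertion.

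The scheme $\mathcal P_{y_0}$ contains $\cO(NH+y_0)$. Pushing forward from the projective bundle gives
\[
m_R=\int_{[\mathcal P_{y_0}]}c_{q^-}\bigl(-R\Gamma(\cL)\bigr).
\]
In cohomology, $c_1(\cL)=NH+y_0+\eta$ with $\eta\in H^1(X)\otimes H^1(\mathcal P_{y_0})$. We have $y_0\eta=0$, since $y_0$ is exceptional. Grothendieck--Riemann--Roch now shows that $\ch_1(-R\Gamma(\cL))=N\theta+\theta'$, where $\theta=-\frac12\int_XH\eta^2$, and where $\theta'$ and the higher components of the Chern character are independent of $R$.

The class $\theta$ is pulled back from the theta divisor on the Jacobian of a smooth curve in $|H|$. Restriction to this curve is finite on the Picard variety, so $\theta$ is ample. Hence $m_R$ is the value at $N$ of a fixed polynomial of degree $q^-$ with positive leading coefficient.
\end{proof}

\subsection{A harmonic insertion}
In this subsection we assume that $T^-:=T(X)^-$ is nonzero. Let $U=(A\otimes\overline\bQ_\ell)\oplus T^-\subset H^2(X)$. We regard $P$ as a function on $H^2(X)$ through orthogonal projection to the span of $A$.

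\begin{lemma}\label{harmonic}
There are symmetric tensors $\Gamma_d\in U^{\otimes d}\subset H^{2d}(X^d)$, for $0\le d\le\deg P$, with the following properties.
\begin{enumerate}
\item For $z$ in the span of $\NS(X)$, we have $\sum_d\int_{X^d}\Gamma_d\cdot z^{\otimes d}=P(z)$.
\item For every $i$, contracting two factors of $\Gamma_d$ with the form $(z,z')\mapsto z\cdot g^{i*}z'$ gives zero.
\item Each $\Gamma_d$ is a linear combination of external products, with factors permuted, of classes from a fixed finite set of algebraic classes on $X$ and $X^2$. The coefficients lie in $\bQ(\zeta)$ and have valuation at least $-O(R^{3/4}\log R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Group the nontrivial characters of $G$ into orbits $b$ under inversion. This gives an orthogonal decomposition $U=\bigoplus_b(A_b\oplus T_b)$ into nondegenerate subspaces. The character of $G$ on $T(X)$ is rational and $T^-\neq0$, so $t_b=\dim T_b$ is positive for every $b$.

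Let $q_b$ be the intersection form of $T_b$, viewed as a quadratic function. Let $\nabla'_b$ and $\nabla''_b$ be the Laplacians of $A_b$ and $T_b$. Then $\nabla_b''q_b^m=2m(t_b+2m-2)q_b^{m-1}$. Define
\[
\mathcal H_b=\sum_{m\ge0}\frac{(-q_b)^m(\nabla'_b)^m}{\prod_{i=1}^m2i(t_b+2i-2)},
\qquad \widetilde P=\Bigl(\prod_b\mathcal H_b\Bigr)P .
\]
The denominators are nonzero because $t_b>0$. This is the only use of the assumption $T^-\ne0$. The operators $\mathcal H_b$ commute, and a telescoping sum shows that $(\nabla'_b+\nabla''_b)\widetilde P=0$ for all $b$.

Let $\Gamma_d$ be the symmetric tensor corresponding to the degree $d$ part of $\widetilde P$. Property (1) holds because the $q_b$ vanish on $\NS(X)$. On $A_b\oplus T_b$, the symmetrization of $z\cdot g^{i*}z'$ is a multiple of the intersection form. So the contraction in (2) is a linear combination of the operators $\nabla_b'+\nabla_b''$, and (2) follows.

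The K\"unneth components of the diagonal of a surface are algebraic \cite{Mu}. So is the projector onto $T(X)$, and therefore the tensors $q_b$ are $\bQ(\zeta)$-combinations of algebraic classes on $X^2$. The linear forms on $A$ are given by exceptional curves. The denominators in $\Gamma_d$ come from the products displayed above, from a factor $d!$ for symmetrization, and from the $d$-th power of a fixed integer. Their valuation is $O(d\log(d+1))$, and (3) follows from Lemma \ref{polynomial}(3).
\end{proof}

We turn these tensors into a class in equivariant $K$-theory. Using Adams operations, put
\[
\cK=-\frac1\ell\sum_{a=1}^{\ell-1}\frac1a\,\psi^a[\cS]\ \in\ K^0_\sigma(X\times M)\otimes\bQ .
\]
At a point of $F_u$, the component of $\ch_\sigma(\cK)$ in $H^2(X)$ is
\begin{equation}\label{degreetwo}
\frac1\ell\sum_{a=1}^{\ell-1}\sum_{j=0}^{\ell-1}\zeta^{aj}g^{j*}D=D-\frac1\ell\Nm D=u .
\end{equation}
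Write each class of the finite set in Lemma \ref{harmonic}(3) as the Chern character of a rational $K$-class multiplied by the Todd class. Taking external products gives $\Xi_d\in K^0(X^d)\otimes\bQ(\zeta)$ with $\ch(\Xi_d)\td(X^d)=\Gamma_d$.

Let $\lambda=(\det\cS)^{-1}|_{\{x\}\times M}$. Twist its linearization by a character so that $\sigma$ acts trivially on $\lambda|_F$. On $F_u$ we have $c_1(\lambda)=\ell h$ in cohomology. Define
\[
E=(\lambda-1)^\kappa\cdot\sum_d\mathrm{pr}_{M*}\bigl(\cK^{\boxtimes d}\cdot\Xi_d\bigr)\ \in\ K^0_\sigma(M)\otimes\bQ(\zeta).
\]
Let $\tau_u$ be the contribution of $F_u$ to the integral in Proposition \ref{lefschetz} for $E$. The class $E$ is a combination of integral classes with coefficients of valuation at least $-O(R^{3/4}\log R)$. Hence
\begin{equation}\label{integrality}
v\Bigl(\sum_u\tau_u\Bigr)\ \ge\ -O(R^{3/4}\log R).
\end{equation}

\begin{proposition}\label{vanishing}
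If $u=u_0+y$ with $|y|^2<R$, then $\tau_u=0$.
\end{proposition}

\begin{proof}
Call a cohomology class on $Z_u\times X^{[n]}\times X^m$ \emph{tautological} if it is a polynomial in the following classes:
\begin{enumerate}
\item[(a)] classes pulled back from $Z_u$;
\item[(b)] $K$, the class of a point, and $c_1(\cO(g^{j*}\cD))$, placed on one factor of $X^m$;
\item[(c)] the classes of the graphs of the $g^j$, including the diagonal, placed on two factors;
\item[(d)] the components of $\ch(g^{j*}\cI)$, placed on one factor;
\item[(e)] the components of $\ch\RHom(\cI,\cM)$ and $\ch\RHom(\cI,g^{j*}\cI\otimes\cM)$, where $\cM$ is a product of bundles $\cO(\pm g^{i*}\cD)$.
\end{enumerate}
By \eqref{normal}, \eqref{tangent}, Lemma \ref{virtualclass} and Grothendieck--Riemann--Roch, $\tau_u$ is a sum over $d$ of integrals of $\Gamma_d$ times a tautological class, taken over $[Z_u]^\vir\times X^{[n]}\times X^d$.

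\emph{Step 1: removing the Hilbert scheme.} We use the recursion of \cite[\S\S1--3]{EGL}. Its geometric input holds in any characteristic \cite{ES}, and is as follows. The nested Hilbert scheme $X^{[n-1,n]}$ is the projectivization of $\cI_{n-1}$ over $X^{[n-1]}\times X$. It is irreducible, and its map to $X^{[n]}$ is generically finite of degree $n$. The powers of $c_1(\cO(1))$ push forward, up to sign, to the Chern classes of $-\cI_{n-1}$. Finally, on $X^{[n-1,n]}\times X$ we have
\[
[\cI_n]=[\cI_{n-1}]-[\cO(1)]\cdot[\cO_\Delta],
\]
where $\Delta$ is the graph of the residual point.

Substitute this relation, its dual and its translates by $G$ into (d) and (e). In (d), the new terms involve graphs joining the given factor to the residual point. In (e), pushing forward a product with a translate of $\cO_\Delta$ or its dual amounts to restricting to a translate of the residual point. The term involving two graphs has the form $\cM\cdot\RHom(\cO_\Delta,g^{j*}\cO_\Delta)$, and the second factor is a class on $X$ whose Chern character is a multiple of the class of a point. So a tautological class pulls back to a polynomial in $c_1(\cO(1))$ with tautological coefficients on $Z_u\times X^{[n-1]}\times X^{m+1}$. Its pushforward is again tautological.

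After $n$ steps, $\tau_u$ is a linear combination of integrals
\[
\int_{[Z_u]^\vir\times X^{n+d}}\Gamma_d\cdot\mu,
\]
where $\mu$ is a monomial in classes of types (a), (b) and (c).

\emph{Step 2: evaluating a monomial.} Expand $c_1(\cO(\cD))=D+\eta+h$ into K\"unneth components, with $\eta\in H^1(X)\otimes H^1(Z_u)$. Call two factors of $X^{n+d}$ linked if $\mu$ contains a graph joining them, and split the factors into connected clusters. Replace $\Gamma_d$ for the moment by $z_1\otimes\dots\otimes z_d$ with $z_a\in U$.

The integral is a constant times a product over the clusters. Using a spanning tree, each cluster gives an integral over a single copy of $X$. Its integrand is a product of translates of the $z_a$ belonging to the cluster, translates of $D$, copies of $K$, point classes, and elements of $H^1(X)$. There are three cases for a cluster which contains some $z_a$.
\begin{itemize}
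\item If it contains three or more, its integral vanishes for degree reasons.
\item If it contains exactly two, its integral is a multiple of $z_a\cdot g^{i*}z_{a'}$. The monomial then pairs to zero with $\Gamma_d$, by Lemma \ref{harmonic}(2).
\item If it contains exactly one, its integral is a multiple of $z_a\cdot g^{i*}D$. Indeed, $U$ is orthogonal to the invariant class $K$. It is also orthogonal to $H^1(X)\cup H^1(X)$: this is clear for the exceptional classes, and is Lemma \ref{antiinvariant}(2) for $T^-$.
\end{itemize}
It follows that $\tau_u$ is a linear combination of the numbers
\[
\int_{X^d}\Gamma_d\cdot\bigl(g^{i_1*}D\otimes\dots\otimes g^{i_d*}D\bigr).
\]
By Lemma \ref{harmonic}(1), these are values of the polarizations of the homogeneous parts of $P$ on vectors of the orbit $Gy$. They vanish by Lemma \ref{polynomial}(1).
\end{proof}

\begin{proposition}\label{survivor}
For $R$ large, $\sum_u\tau_u$ is nonzero, and
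\[
v\Bigl(\sum_u\tau_u\Bigr)=-\frac{\ell R}{\ell-1}+O(R^{3/4}\log R).
\]
\end{proposition}

\begin{proof}
By \eqref{length} and Proposition \ref{vanishing}, we need only consider $u=y\in A$ with $|y|^2=R$. Then $n=0$, and $[F_y]^\vir=[Z_y]^\vir$ has dimension $\kappa$. The class $\ch(\lambda-1)^\kappa$ begins with $(\ell h)^\kappa$. So only the degree zero part of the rest of the integrand contributes. By \eqref{degreetwo} and Lemma \ref{harmonic}(1),
\[
\tau_y=\frac{\ell^\kappa\,P(y)}{\prod_{j=1}^{\ell-1}(1-\zeta^{-j})^{r_j}}\int_{[Z_y]^\vir}h^\kappa,
\qquad r_j=\operatorname{rank}N^\vir_j .
\]
By Lemma \ref{polynomial}(2), this vanishes unless $y=y_0$.

For $y=y_0$, formula \eqref{normal} and Riemann--Roch give
\[
r_j=\chi(\cO(D))-\chi(\cO(D-g^{j*}D))=\chi_0-\chi(\cO_X)+\tfrac12|y_0-g^{j*}y_0|^2 .
\]
Since $\Nm y_0=0$, we have $\sum_j|y_0-g^{j*}y_0|^2=2\ell R$. Together with \eqref{size}, this gives $\sum_jr_j=\ell R+O(\sqrt R)$. Each $1-\zeta^{-j}$ has valuation $1/(\ell-1)$. The numerator $\ell^\kappa P(y_0)m_R$ is nonzero and has valuation $O(R^{3/4}\log R)$, by \eqref{size}, Lemma \ref{polynomial}(3) and Lemma \ref{virtualclass}.
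\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{main}
Let $g$ be an automorphism of finite order prime to $p$ of a smooth projective surface $X$. If $g$ acts trivially on $\Phi_X$, then it acts trivially on $T(X)$. The hypothesis holds if $g$ acts trivially on $H^0(X,\Omega_X^2)$.
\end{theorem}

\begin{proof}
The Lie algebra of $\Phi_X$ is a quotient of $H^2(X,\cO_X)=H^0(X,\Omega^2_X)^\vee$. Since the order of $g$ is prime to $p$, the formal group $\Phi_X$ is the product of its invariant part and a smooth complement. The complement vanishes if its Lie algebra does. This proves the last assertion.

Suppose that $g$ acts trivially on $\Phi_X$ but not on $T(X)$. Let $G_0\subset\langle g\rangle$ be the kernel of the action on $T(X)$. By Lemma \ref{quotient}, we may replace $X$ by the minimal resolution of $X/G_0$, and $g$ by an element of prime order $\ell$ in $\langle g\rangle/G_0$. After blowing up three free orbits, we are in the situation of this section, with $T^-\ne0$. For $R$ large, Proposition \ref{survivor} contradicts \eqref{integrality}.
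\end{proof}

\begin{proof}[Proof of Corollary \ref{corcover}]
Both $\Phi_X$ and $T(X)$ are birational invariants. We may therefore replace $X$ by the minimal resolution of the normalization of $Y$ in $k(X)$, on which the Galois group $G$ acts. By Lemma \ref{quotient}, $\Phi_Y$ is the direct factor $\Phi_X^G$ of $\Phi_X$. The numerical hypothesis says that the two have the same dimension, so $G$ acts trivially on $\Phi_X$. Theorem \ref{main} gives $T(X)=T(X)^G=T(Y)$.

Over a finitely generated field, $H^2(1)$ is the direct sum of the span of $\NS$ and of $T$ as a Galois module. So the Tate conjecture says that $T$ has no nonzero Galois invariants, and $f^*$ is Galois equivariant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corgroup}]
Let $\pi$ be the rational representation attached to $e$. By Bouc's form of the Ritter--Segal theorem \cite{Bo}, there are subgroups $G_1\subset G_2\subset G$, with $[G_2:G_1]=\ell$, such that $\bQ[G/G_1]\cong\bQ[G/G_2]\oplus\pi$. Since $e$ kills $\Phi_X$, the invariants of $G_1$ and of $G_2$ in $\Phi_X$ coincide.

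Apply Theorem \ref{main} to the action of $G_2/G_1$ on the minimal resolution of $X/G_1$. By Lemma \ref{quotient}, it gives $T(X)^{G_1}=T(X)^{G_2}$. Hence $\Hom_G(\pi,T(X))=0$, that is, $eT(X)=0$.
\end{proof}

\end{document}
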